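\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}
\def\dimh{\dim_{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\title{Common hypercyclic vectors and frequency of visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that recurrence properties of the individual multiples of an arbitrary operator force the existence of common hypercyclic vectors. If all the multiples in an interval are chaotic, they share a hypercyclic vector. If they are frequently hypercyclic, almost all of them do, for any prescribed measure, but it can happen on Hilbert space that no interval of them does. In general, exponents counting visits to open sets give sharp upper and lower bounds for the Hausdorff dimension of the parameter set. This dimension can be zero although the multiples satisfy the Godefroy--Shapiro criterion.
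\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an operator on a separable infinite-dimensional $F$-space $X$. We write $HC(T)$ for the set of vectors with dense orbit, and $T$ is \emph{hypercyclic} if this set is nonempty. It is \emph{chaotic} if, in addition, its periodic points are dense. It is \emph{frequently hypercyclic} if some orbit meets every nonempty open set along a set of positive lower density. Background can be found in \cite{BM}.

The study of common hypercyclic vectors started with scalar multiples, when Abakumov and Gordon \cite{AG} found one for the operators $\lambda B$, $\lambda>1$, where $B$ is the backward shift. General criteria followed \cite{Ba,CS,BM07,GP}. They ask for right inverses satisfying estimates which are locally uniform in the parameter. In that framework, Bayart, Costa and Menet \cite{BCM} discovered that the regularity of $\lambda\mapsto T_\lambda^nx$ limits the dimension of the parameter set. Their results were refined in \cite{Co,CEMM}.

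These positive results all start from a special structure of the family. They leave aside a more basic question: \emph{which dynamical properties of the individual operators force a large set of them to share a hypercyclic vector?} Hypercyclicity is not enough. Shkarin \cite[Theorem 1.11]{Sh} constructed an operator whose hypercyclic multiples form an interval, while only null sets of them have a common hypercyclic vector.

We address this question for the multiples of an arbitrary operator. Set
\[
T_t=e^tT\quad(t\in\RR),\qquad \Lambda(x)=\{t\in\RR:\ x\in HC(T_t)\}.
\]
By the Le\'on--M\"uller theorem \cite{LM}, $\Lambda(x)$ also describes the complex multiples. It turns out that the size of $\Lambda(x)$ is governed by how often orbits can visit an open set. Bounded gaps give every parameter, positive density gives almost every parameter, and $N^s$ visits up to time $N$ give dimension $s$. The last two conclusions cannot be improved, even on Hilbert space.

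\subsection{Chaotic multiples}

Call a vector \emph{regular} for an operator if its orbit is bounded and returns to each of its neighbourhoods with bounded gaps. Periodic points and finite sums of unimodular eigenvectors are regular.

\begin{theorem}\label{thm:chaos}
Let $I\subset\RR$ be an open interval. Assume that $T_t$ is chaotic for all $t\in I$, or only that $T_t$ has a dense set of regular vectors for all but countably many $t\in I$. Then $\bigcap_{t\in I}HC(T_t)$ is a dense $G_\delta$ subset of $X$.
\end{theorem}

The closest earlier result is \cite[Theorem 1.6]{Sh}. It requires sets of vectors with $T_t^kv=wv$, $|w|=1$, which depend lower semicontinuously on $t$ for each fixed $k$. The use of such vectors is Shkarin's idea. Theorem \ref{thm:chaos} shows that no relation at all between different parameters has to be assumed.

\subsection{Frequently hypercyclic multiples}

In the remaining statements, $X$ is a Banach space. For an operator $R$ and $V\subset X$, let
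\[
\nu(R,V,N)=\sup_{y\in X}\#\{0\le n<N:\ R^ny\in V\}.
\]
This is subadditive in $N$, so $\nu(R,V,N)/N$ converges to its infimum.

\begin{theorem}\label{thm:ae}
Let $a<b$ and let $T_b$ be hypercyclic. Assume that $T_a$ is frequently hypercyclic or chaotic, or only that $\inf_N\nu(T_a,V,N)/N>0$ for every nonempty open set $V$. Let $m$ be a finite Borel measure on $(a,b)$. Then, for a residual set of vectors $x$, we have $x\in HC(T_t)$ for $m$-almost every $t$.
\end{theorem}

Only two operators appear in the assumptions. Taking Dirac masses, we see that $\{\lambda\geq1:\lambda T\text{ is hypercyclic}\}$ is an interval whenever $T$ is frequently hypercyclic. For general $T$, the hypercyclic multiples can form any $G_\delta$ set which is bounded and bounded away from zero \cite{BGM}.

Since $m$ is arbitrary, one might expect that the exceptional set can be removed. This is false, even if all the multiples are frequently hypercyclic.

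\begin{theorem}\label{thm:fhc}
There is an invertible operator $T$ on a Hilbert space such that $T_t$ is frequently hypercyclic for all $|t|<1$, and $\Lambda(x)$ has empty interior for every $x$.
\end{theorem}

\subsection{The dimension of the parameter set}

For multiples, the dimension bound of \cite[Theorem 1.2]{BCM} is $1$, so it gives no information on a subset of the line. We replace it by two exponents:
\[
\rho(T)=\inf_V\limsup_{N\to\infty}\frac{\log\nu(T,V,N)}{\log N},\qquad
\rho^*(T)=\inf_V\limsup_{N\to\infty}\frac{\log\nu(T,\widehat V,N)}{\log N}.
\]
Here $V$ runs over the nonempty open sets and $\widehat V=\bigcup_{r>0}rV$. Note that $0\le\rho(T_t)\le\rho^*(T)\le1$ for all $t$.

\begin{theorem}\label{thm:dim}
\begin{enumerate}[(a)]
\item For every $x\in X$, $\dimh\Lambda(x)\le\rho^*(T)$.
\item Let $a<b$ and let $T_b$ be mixing or frequently hypercyclic. For a residual set of vectors $x$, we have $\dimh(\Lambda(x)\cap J)\ge\rho(T_a)$ for every nontrivial interval $J\subset(a,b)$.
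\end{enumerate}
\end{theorem}

Part (a) combines the covering argument of \cite[Theorem 3.1]{BCM} with the observation from \cite{AG} that visits to cones matter. The substance is in (b).

\subsection{The Godefroy--Shapiro criterion}

An operator satisfies this criterion \cite{GS} if the eigenvectors with eigenvalue of modulus $<1$ span a dense subspace, and so do those with eigenvalue of modulus $>1$. It is then mixing. If every $T_t$ in an open interval satisfies the criterion, is there a common hypercyclic vector? To our knowledge, this question goes back to the open problems which close \cite{Sh}. The answer is negative. The same examples show that both bounds in Theorem \ref{thm:dim} are attained.

\begin{theorem}\label{thm:gs}
For every $s\in[0,1)$, there is an invertible operator $T$ on a complex Hilbert space such that, for all $|t|<1/2$, $T_t$ satisfies the Godefroy--Shapiro criterion and $\rho(T_t)=\rho^*(T)=s$. In particular, $\max_x\dimh\Lambda(x)=s$.
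\end{theorem}

\subsection{Notation}

For an open set $V\subset X$, put
\[
O(x,V)=\{t\in\RR:\ T_t^nx\in V\text{ for some }n\ge1\}.
\]
This set is open, and $\{x:K\subset O(x,V)\}$ is open for every compact set $K$. If $(V_k)$ is a countable basis of nonempty open sets, then $\Lambda(x)=\bigcap_kO(x,V_k)$. We write $|E|$ for Lebesgue measure. The letter $C$ denotes a positive constant which may change from line to line.

\section{Multiples of chaotic operators}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
The set of common hypercyclic vectors is a $G_\delta$. By Baire's theorem, it suffices to fix a nonempty open set $V$ and to prove that $I\subset O(x,V)$ for a residual set of $x$. Let $I_0$ be the set of $t\in I$ such that $T_t$ has a dense set of regular vectors.

Let $c<b$ be in $I_0$. Choose $v\in V$ regular for $T_c$. There are a neighbourhood $V'$ of $v$, a neighbourhood $W$ of $0$ and $\veps>0$ such that $e^rV'+W\subset V$ for $|r|\le\veps$. There is also $k$ such that every interval of length $k$ in $[0,\infty)$ contains an integer $n$ with $T_c^nv\in V'$. For $u$ regular for $T_b$ and $L>0$, we have
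\begin{equation}\label{eq:basic}
T_t^n(u+e^{-L}v)=e^{-(b-t)n}T_b^nu+e^{(t-c)n-L}T_c^nv .
\end{equation}

Put $\delta_c=\min(\veps/k,(b-c)/2)$. Given $t\in(c,c+\delta_c)$, choose $n$ with $T_c^nv\in V'$ and $0\le n-L/(t-c)\le k$. Then $0\le(t-c)n-L\le\veps$ and $(b-t)n\ge L$. The $T_b$-orbit of $u$ is bounded, so the vector \eqref{eq:basic} lies in $V$ once $L$ is large, independently of $t$. Since $u+e^{-L}v\to u$, the $G_\delta$ set
\[
\{x:\ (c,c+\delta_c)\subset O(x,V)\}
\]
is dense. We fix one such $\delta_c$ for each $c\in I_0$.

The open set $\Omega=\bigcup_{c\in I_0}(c,c+\delta_c)$ is the union of countably many of these intervals. Hence $\Omega\subset O(x,V)$ for a residual set of $x$. The intervals $(c,c+\delta_c)$ with $c\in I_0\setminus\Omega$ are pairwise disjoint, so $I\setminus\Omega$ is countable.

It remains to treat a single $t\in I$. Choose $c<t<b$ with $c,b\in I_0$. Apply \eqref{eq:basic} with a large $n$ such that $T_c^nv\in V'$, and with $L=(t-c)n$. This shows that the open set $\{x:t\in O(x,V)\}$ is dense.
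\end{proof}

\section{From visits to parameters}\label{sec:visits}

Suppose that the orbit of $y$ visits $V$ at time $n$. Then $e^{-L}y$ is small, and its orbit under $T_t$ visits $V$ when $t$ is very close to $L/n$. Thus the map $n\mapsto L/n$ turns a set of visits into a set of parameters. We shall place this set by averaging over $L$.

\subsection{A transfer lemma}

Replacing $T$ by $T_a$, we assume that $a=0$. We also assume that $T_b$ is hypercyclic. Fix an interval $J=[\sigma,\tau]\subset(0,b)$ and a nonempty open set $V$. Choose an open ball $V'$ and $0<\veps<\min(\sigma,1)/2$ such that
\[
e^ry+w\in V\qquad\text{whenever }|r|\le\veps,\ y\in V',\ \|w\|\le\veps .
\]
Choose $\eta\in(0,1)$ with $\|T_b\|^\eta<e^{b-\tau}$. A \emph{visit} of $y$ is an integer $n\ge0$ with $T^ny\in V'$. For an open ball $U$, let $U'$ be the concentric ball of half the radius, and let
\[
\mathcal N(U)=\{N\ge1:\ T_b^NU'\cap U'\ne\varnothing\}.
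\]
This set is infinite.

\begin{lemma}\label{lem:transfer}
Let $U$ be an open ball and let $N\in\mathcal N(U)$ be large enough. Let $y\in V'$, let $B\subset[N,(1+\eta)N]$ be a set of visits of $y$, and let $m$ be a finite Borel measure on $J$. Then there are $x\in U$ and $L\in[\sigma N/2,3\tau N]$ such that the compact set
\[
E_L=\{t\in J:\ |tn-L|\le\veps\text{ for some }n\in B\}
\]
is contained in $O(x,V)$ and satisfies $m(E_L)\ge\frac{2\veps}{3\tau}\cdot\frac{\#B}{N}\,m(J)$.
\end{lemma}

\begin{proof}
For $t\in J$, the intervals $[tn-\veps,tn+\veps]$, $n\in B$, are disjoint and contained in $[\sigma N/2,3\tau N]$. Fubini's theorem therefore gives $L$ in this range with the required bound for $m(E_L)$.

Take $u\in U'$ with $T_b^Nu\in U'$ and put $x=u+e^{-L}y$. Then $x\in U$ for large $N$. For $t\in J$ and $n\in B$,
\[
\|T_t^nu\|\le e^{-(b-\tau)N}\|T_b\|^{\eta N}\|T_b^Nu\|\le\veps
\]
if $N$ is large. When $|tn-L|\le\veps$, it follows that $T_t^nx=T_t^nu+e^{tn-L}T^ny\in V$.
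\end{proof}

\subsection{Proof of Theorem \ref{thm:ae}}

Let $\delta=\inf_N\nu(T,V',N)/N>0$, and write $\ell=\lfloor\eta N\rfloor$. We claim that, for every large $N$, some $y\in V'$ has at least $\delta\ell/2$ visits in $[N,N+\ell)$.

For large $N$ we have $\nu(T,V',\ell)\le(1+\delta/8)\delta\ell$. Let $M$ be much larger than $N$, and let $z$ have a set $A\subset[0,M)$ of at least $\delta M$ visits. For $0\le p<M$, let $g(p)=\#(A\cap[p+N,p+N+\ell))$. Then
\[
\sum_pg(p)\ge\ell(\delta M-N-\ell).
\]
If $g(p)<\delta\ell/2$ for all $p\in A$, then also $\sum_pg(p)\le M\delta\ell(1+\delta/8-\delta/2)$. This is impossible for large $M$. So $y=T^pz$ proves the claim for some $p\in A$.

Put $\theta=\veps\delta\eta/(5\tau)$, which does not depend on $U$. Let $I$ be the intersection of $J$ with a half-open dyadic interval, with $m(I)>0$. The set
\[
\{x:\ m(O(x,V)\cap I)>\theta\,m(I)\}
\]
is open by inner regularity. It is dense by the claim and by Lemma \ref{lem:transfer}, applied to the restriction of $m$ to $I$.

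Let $x$ belong to all these sets. Every open set $G\subset\RR$ is a disjoint union of dyadic intervals, so
\[
m(O(x,V)\cap J\cap G)\ge\theta\,m(J\cap G).
\]
Taking $G\supset J\setminus O(x,V)$ and using outer regularity, we get $m(J\setminus O(x,V))=0$. We conclude by letting $V$ run over a countable basis and $J$ over an exhaustion of $(0,b)$. \qed

\subsection{Proof of Theorem \ref{thm:dim}}

(a) Let $s>s'>\rho^*(T)$. Choose $V$ with $\nu(T,\widehat V,N)\le N^{s'}$ for large $N$. Shrinking $V$, we may assume that it is bounded and bounded away from $0$. Let $A=\{n\ge1:T^nx\in\widehat V\}$, so that $\sum_{n\in A}n^{-s}<\infty$. The set $\{t:T_t^nx\in V\}$ has diameter at most $C/n$, and it is empty unless $n\in A$. Each point of $\Lambda(x)$ lies in infinitely many of these sets. Hence $\mathcal H^s(\Lambda(x))=0$.

\smallskip
(b) Each $\mathcal N(U)$ now has bounded gaps. In the frequently hypercyclic case, this is because it contains the positive differences of a set of positive density. We fix $0<s<s'<\rho(T)$ and a closed dyadic interval $J\subset(0,b)$. It suffices to prove that $\dimh(\Lambda(x)\cap J)\ge s$ for a residual set of $x$. In Steps 1 and 2, constants may depend on $V,J,s'$, but not on $U$ or $I$.

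\emph{Step 1: well-spread visits.} We show that there are arbitrarily large $N\in\mathcal N(U)$, vectors $y\in V'$ and nonempty sets $B\subset[N,(1+\eta)N]$ of visits of $y$ such that
\begin{equation}\label{eq:spread}
\#(B\cap W)\le C\,\#B\,(|W|/N)^{s'}\quad\text{for all intervals $W$ with }|W|\ge1 .
\end{equation}

There are sets of visits $A\subset[0,M_0)$ with $\#A/M_0^{s'}$ arbitrarily large. Choose an interval of integers $W_0$ which maximizes $\#(A\cap W)/(\#W)^{s'}$, and let $M=\#W_0$. Then $M^{1-s'}\ge\#A/M_0^{s'}$, so $M$ is large. By maximality, the first point of $W_0$ is in $A$. Shifting this point to $0$, we get $y\in V'$ with a set of visits $A_0\subset[0,M)$ such that
\[
\#(A_0\cap W)\le\#A_0\,(\#W/M)^{s'}
\]
for every interval of integers $W$.

Define $\kappa$ by $(2\kappa)^{s'}=1/2$. At least half of $A_0$ lies in $[\kappa M,M]$. For large $M$, this interval is covered by a bounded number of intervals $[N,(1+\eta)N]$ with $N\in\mathcal N(U)$ and $\kappa M/2\le N\le M$. The bound depends only on $\kappa$ and $\eta$. The largest of the corresponding pieces of $A_0$ satisfies \eqref{eq:spread}.

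\emph{Step 2: a measure in each interval.} Let $I\subset J$ be a closed dyadic interval. Apply Lemma \ref{lem:transfer} with Lebesgue measure on $I$. We obtain $x\in U$ and $E_L\subset O(x,V)$ with
\[
|E_L\cap I|\ge C^{-1}|I|\,\#B/N .
\]
Let $I'\subset J$ be any interval. The integers $n\in B$ which contribute to $E_L\cap I'$ lie in an interval of length $C(N|I'|+1)$. Each contributes a length at most $\min(|I'|,1/N)$. By \eqref{eq:spread},
\[
|E_L\cap I'|\le C\,\#B\,(|I'|+1/N)^{s'}\min(|I'|,1/N)\le C|I'|^{s'}\#B/N .
\]
Normalize Lebesgue measure on $E_L\cap I$. We find that, for $x$ in a dense open set, there is a probability measure $\mu_I$ with bounded density and compact support in $O(x,V)\cap I$ such that
\begin{equation}\label{eq:local}
\mu_I(I')\le C_V|I'|^{s'}/|I|\qquad\text{for all intervals }I'.
\end{equation}

\emph{Step 3: intersection.} This is a standard large intersection argument, in the spirit of \cite{Fa}. Fix $x$ for which Step 2 holds for all $I$ and all $V=V_k$. Such vectors form a residual set. Let $F_0=J$ and let $\mu_0$ be normalized Lebesgue measure on $J$.

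Suppose that $F_k$ is a finite union of closed dyadic intervals, and that $\mu_k$ is a probability measure on $F_k$ with density at most $D$. Cut $F_k$ into dyadic intervals $I$ of a small length $\ell$. Set $\mu_{k+1}=\sum_I\mu_k(I)\mu_I$, where $\mu_I$ is associated with $V_{k+1}$. If $|I'|\ge\ell$, then
\[
\mu_{k+1}(I')\le\mu_k(I')+2D\ell^{1-s}|I'|^s .
\]
If $|I'|<\ell$, then \eqref{eq:local} gives $\mu_{k+1}(I')\le2DC_{V_{k+1}}\ell^{s'-s}|I'|^s$. Thus, for $\ell$ small,
\[
\mu_{k+1}(I')\le\mu_k(I')+2^{-k}|I'|^s\qquad\text{for all intervals }I'.
\]
Let $F_{k+1}\subset F_k\cap O(x,V_{k+1})$ be a finite union of closed dyadic intervals containing the support of $\mu_{k+1}$.

A weak limit $\mu$ of $(\mu_k)$ is carried by $\bigcap_kF_k\subset\Lambda(x)\cap J$ and satisfies $\mu(I')\le C|I'|^s$. The mass distribution principle ends the proof. \qed

\begin{remark}
Let $Q$ be an operator on a Banach space which commutes with $T$ and satisfies $\|e^{-rQ}\|\le Ce^{-\gamma r}$ for $r\ge0$, with $\gamma>0$. Theorems \ref{thm:chaos}, \ref{thm:ae} and \ref{thm:dim}(b) hold for $T_t=e^{tQ}T$. One replaces each scalar $e^r$ in the proofs by $e^{rQ}$, and takes $\|T_b\|^\eta<e^{\gamma(b-\tau)}$. For diagonal $Q$, this covers the products $e^{\lambda(1)}R_1\times\dots\times e^{\lambda(d)}R_d$ of arbitrary operators along segments which increase in every coordinate. In \cite[Theorem 1.1]{BCM} the curves are more general, but each $R_i$ is the backward shift.
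\end{remark}

\begin{question}
Is there a formula for $\sup_x\dimh\Lambda(x)$ valid for every operator? Can the assumptions on $T_a$ and $T_b$ be exchanged in Theorem \ref{thm:ae}?
\end{question}

\section{The Godefroy--Shapiro criterion is not sufficient}

\subsection{Layered shifts}

Fix nonempty finite sets $F_1,F_2,\dots$. A \emph{layered sequence} is a family $x=(\xi,(\xi_{j,c})_{j\ge1,\,c\in F_j})$ of functions from $\ZZ$ to $\CC$ such that
\[
\sum_{c\in F_j}\xi_{j,c}=\xi\qquad\text{for every }j\ge1 .
\]
We call $(\xi_{j,c})_{c\in F_j}$ the $j$-th \emph{layer}, and we put $\phi(x)=\xi(0)$. The shift $S$ acts on every component by $S\zeta(n)=\zeta(n+1)$. Once elements $c_j\in F_j$ have been selected, the $j$-th layer is called \emph{pure} if $\xi_{j,c}=0$ for $c\ne c_j$.

Let $\omega_{j,c}$ be positive weights on $\ZZ$ whose logarithms are uniformly Lipschitz, with $\sum_j\max_c\omega_{j,c}(0)^2<\infty$. The layered sequences such that
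\[
\|x\|^2=\sum_{j,c,n}\omega_{j,c}(n)^2|\xi_{j,c}(n)|^2<\infty
\]
form a separable Hilbert space $X_\omega$. On this space $S$ is bounded and invertible, $\phi$ is continuous, and
\begin{equation}\label{eq:lower}
\|S^nx\|\ge\omega_{j,c}(m-n)\,|\xi_{j,c}(m)|\qquad(m,n\in\ZZ).
\end{equation}

Given a selection $(c_j)$, let $\mathcal D$ be the set of layered sequences which vanish outside a finite set of times and have only finitely many impure layers. \emph{For every selection, $\mathcal D$ is dense in $X_\omega$.} Indeed, we first truncate in time. We then replace the layers of high index by pure ones, and the error is small because $\sum_j\max_c\omega_{j,c}(n)^2<\infty$ for each $n$.

\subsection{Proof of Theorem \ref{thm:gs}}

Let $p_1=1$, $q_j=2^{p_j}$ and $p_{j+1}=\lceil q_j^{1/(1-s)}\rceil$. Take $F_j=\{+,-\}$ and
\[
\omega_{j,+}(n)=\exp\big(\min(3n-2p_j,\ n,\ 4q_j-3n)\big),\qquad\omega_{j,-}(n)=\omega_{j,+}(-n).
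\]
Thus $\omega_{j,+}(n)=e^n$ on $[p_j,q_j]$. Let $R$ be the shift on the space of sequences with $\|y\|^2=\sum_{n\in\ZZ}e^{-|n|}|y(n)|^2<\infty$. Then $\|R^{\pm1}\|\le e^{1/2}$. We define $T=R\oplus S$, with $S$ acting on $X_\omega$.

\emph{Eigenvectors.} Select $c_j=+$ for all $j$, and let $w\in\mathcal D$ be supported at time $0$. We have
\[
e^{-2n}\omega_{j,+}(n)\le e^{-p_j-|n-p_j|}\qquad\text{and}\qquad\omega_{j,-}(n)\le e^{4q_j-3|n|}.
\]
Hence $\sum_{n\in\ZZ}z^nS^{-n}w$ converges absolutely for $|z|=e^{-2}$. If $w\neq0$, it is an eigenvector with eigenvalue $z$. A functional which annihilates all these vectors annihilates their Fourier coefficients, which span $\mathcal D$. So these eigenvectors span a dense subspace.

Selecting $c_j=-$, we get the same conclusion for $|z|=e^2$. Likewise, the eigenvectors $(z^n)_n$ of $R$ span a dense subspace when $z$ runs over any circle $|z|=r$ with $e^{-1/2}<r<e^{1/2}$. Therefore $T_t$ satisfies the Godefroy--Shapiro criterion for $|t|<1/2$.

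\emph{Proof that $\rho^*(T)\le s$.} Let $V$ be a nonempty bounded open set of pairs $(y,x)$ with $\|y\|>1$ and $|\phi(x)|>1$. Fix any pair $(y,x)$ and let $A=\{n:T^n(y,x)\in\widehat V\}$. For $n\in A$,
\[
\|S^nx\|\le C\|R^ny\|\qquad\text{and}\qquad 0<\|R^ny\|\le C|\xi(n)|,
\]
where $C$ depends only on $V$. Suppose that $l<m<n$ are in $A$, with $m-l$ and $n-m$ in $[p_j,q_j]$. Writing $\xi=\xi_{j,+}+\xi_{j,-}$ and using \eqref{eq:lower}, we get
\begin{align*}
|\xi(m)|&\le e^{-(m-l)}\|S^lx\|+e^{-(n-m)}\|S^nx\|\\
&\le C\big(e^{-(m-l)/2}+e^{-(n-m)/2}\big)\|R^my\|\le Ce^{-p_j/2}|\xi(m)|.
\end{align*}
This is impossible for large $j$. So the trace of $A$ on any $q_j$ consecutive integers is covered by two intervals of $p_j$ integers.

Write $\nu(N)=\nu(T,\widehat V,N)$. For $q_j\le N\le p_{j+1}$, we obtain $\nu(N)\le4p_jN/q_j\le CN^s\log N$. For $p_{j+1}\le N\le q_{j+1}$, we obtain $\nu(N)\le2\nu(p_{j+1})\le CN^s\log N$.

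\emph{Proof that $\rho(T_t)\ge s$.} We may assume that $s>0$. Let $v=(y,x)$, with $y$ finitely supported and $x\in\mathcal D$. Suppose that $4q_j\le|n|\le p_{j+1}/4$. Then
\[
\omega_{i,\pm}(n)\le e^{4(q_i-q_j)-2|n|}\quad(i\le j),\qquad\omega_{i,\pm}(n)\le e^{-p_i-|n|}\quad(i>j).
\]
Thus $\|T_t^nv\|\le Ce^{-(1/2-|t|)|n|}$ in this range, with $C$ independent of $j$. Put $d=4q_j$, $K=\lfloor p_{j+1}/(4d)\rfloor$ and $u=\sum_{k=0}^KT_t^{-kd}v$. Then $\max_{0\le k\le K}\|T_t^{kd}u-v\|\to0$ as $j\to\infty$. So, for every neighbourhood $V$ of $v$ and all large $j$,
\[
\nu(T_t,V,p_{j+1})\ge K\ge p_{j+1}^s/C .
\]
Such vectors $v$ are dense, which gives $\rho(T_t)\geq s$. The last assertion of the theorem follows from Theorem \ref{thm:dim}. \qed

\section{Frequent hypercyclicity is not sufficient}

The operator of Theorem \ref{thm:fhc} will be a direct sum $S_1\oplus S_2$. The first summand forces $n\mapsto\log\|T^nx\|$ to be almost convex along the visits to a cone. As a result, an orbit sweeps an interval of parameters at most twice in a long range of times. The second summand forces long gaps between the visits, so that each sweep leaves holes.

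\subsection{The first summand}

Take $F_j=2^{-j}\ZZ\cap[-1,1]$ and
\[
\omega_{j,c}(n)=2^{-j}(1+|n|)^{-2}\exp\big(-cn-3\max(|n|-2^j,0)\big).
\]
Let $S_1$ be the shift on $X_1=X_\omega$. Then $\|S_1^{\pm1}\|\le e^6$.

\begin{lemma}\label{lem:S1}
\begin{enumerate}[(a)]
\item For $|t|<1$, $e^{-t}S_1$ satisfies the Frequent Hypercyclicity Criterion.
\item For $x\in X_1$, $m\in\ZZ$ and $M\ge2$, there is $c\in[-1,1]$ such that
\[
\|S_1^nx\|\ge M^{-10}e^{c(n-m)}|\xi(m)|\qquad\text{whenever }|n-m|\le M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Select $c_j$ with $|c_j-t|\le2^{-j}$. Then $e^{-tn}\omega_{j,c_j}(-n)\le e\,2^{-j}(1+|n|)^{-2}$. For each fixed $(j,c)$, we also have $e^{-tn}\omega_{j,c}(-n)=O(e^{-|n|})$. Hence $\sum_{n\in\ZZ}\|(e^{-t}S_1)^nx\|<\infty$ for all $x$ in the dense set $\mathcal D$.

(b) Choose $j$ with $M\le2^j<2M$, then $c\in F_j$ with $|\xi_{j,c}(m)|\ge|\xi(m)|/(4M+1)$, and apply \eqref{eq:lower}.
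\end{proof}

\subsection{The second summand}

Let $H_1=2^{16}$ and $H_{j+1}=H_j^4$. Now $F_j$ is the set of odd multiples of $H_{j+1}^{-2}$ in $(-1,1)$. It has $H_{j+1}^2$ elements, and
\begin{equation}\label{eq:sep}
\operatorname{dist}(F_j,F_{j+1})\ge H_{j+2}^{-2}.
\end{equation}
For a layered sequence $x$, put
\begin{multline*}
P_j(x)^2=\sum_{c\in F_j}\sum_{m\in\ZZ}\Big(4^{-j}e^{-4|m|}|\xi_{j,c}(m)|^2\\
+e^{2H_j^2-6|m|}\big|\xi_{j,c}(m+H_j)-e^{cH_j}\xi_{j,c}(m)\big|^2\Big).
\end{multline*}
We call the differences in the last term the \emph{defects} of the $j$-th layer. Let $X_2$ be the separable Hilbert space defined by $\|x\|^2=\sum_jP_j(x)^2<\infty$, and let $S_2$ be the shift on $X_2$. Then $\|S_2^{\pm1}\|\le e^3$, and $\phi$ is continuous on $X_2$.

\begin{lemma}\label{lem:S2}
For $|t|<1$, $R=e^{-t}S_2$ has a frequently hypercyclic vector $x$ with $\phi(x)=1$.
\end{lemma}

\begin{proof}
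We use cutting and stacking, letting $R$ act on all layered sequences. Select $c_j\in F_j$ with $|c_j-t|\le H_{j+1}^{-2}$. The \emph{size} of a layered sequence at time $m$ is $e^{-tm}\sup_i\sum_c|\xi_{i,c}(m)|$. Applying $R$ merely translates the size.

\emph{The targets.} Let $(y_j)\subset X_2$ satisfy $\|y_j\|\le j$ and take each value of a countable dense set infinitely often. Define $z_j$ by truncating $y_j$ to the times $|m|\le H_j^3$ and making its layers $i>j$ pure. By Cauchy--Schwarz, the size of $z_j$ is at most $j2^jH_{j+1}e^{3H_j^3}\le e^{4H_j^3}$. If $j\to\infty$ with $y_j=y$ fixed, then
\begin{equation}\label{eq:trunc}
\sum_{i\le j}P_i(y-z_j)^2\longrightarrow0 .
\end{equation}
Indeed, the first terms in this sum form a tail of a convergent series. The defect terms are dominated by the same tail, because $4e^{2H_i^2+8H_i-2|m|}\le4^{-i}$ for $i\le j$ and $|m|>H_j^3$.

\emph{The vector.} Put $r_j=H_j^3/2-100H_j^2$ and $d_j=H_{j+1}/2-50H_j^3$. Let $w_1$ have $\xi=\mathbf 1_{\{0\}}$ and pure layers, and let
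\[
w_{j+1}=\sum_{|k|\le r_j}e^{(c_j-t)kH_j}R^{-kH_j}w_j+R^{-d_j}z_j .
\]
By induction, $w_j$ is supported in $(-H_j/2,H_j/2)$ and its layers $i\ge j$ are pure. We call the sum over $k$ a \emph{$j$-run}. It has the following properties.
\begin{itemize}
\item Inside the run, $\xi(m+H_j)=e^{c_jH_j}\xi(m)$.
\item Its coefficients satisfy $|(c_j-t)kH_j|\le1/H_{j+1}$.
\item The copy of $z_j$ is at distance at least $48H_j^3$ from the run and from $\pm H_{j+1}/2$.
\end{itemize}
Since $w_{j+1}=w_j$ on $(-H_j/2,H_j/2)$, the $w_j$ converge pointwise to a layered sequence $x$ with $\phi(x)=1$. It is a disjointly supported sum of translates of $w_1$ and of the $z_i$ by powers of $R$, with coefficients in $[1/2,2]$.

\emph{The visits.} Let $A_j$ be the set of positive integers of the form
\[
n=d_j+\sum_{i>j}k_iH_i,\qquad|k_i|\le r_i-H_i^2,
\]
where the sum is finite. We have $2(r_i-H_i^2)+1\ge H_i^3(1-202/H_i)$ and $\prod_i(1-202/H_i)>0$. So the sums $\sum_{j<i<I}k_iH_i$ form a symmetric set which occupies a proportion of $(-H_I/2,H_I/2)$ bounded below independently of $I$. Its translates by $kH_I$, $|k|\le H_I^3/4$, are also allowed. Hence $A_j$ has positive lower density.

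Let $n\in A_j$ and $x'=R^nx$, with components $\xi'$, $\xi'_{i,c}$. Then:
\begin{enumerate}[(i)]
\item $x'=\theta z_j$ on $[-40H_j^3,40H_j^3]$, where $|\theta-1|\le C/H_{j+2}$.
\item For $i>j$, the $i$-th layer of $x'$ is pure and has zero defect at all times $|m|\le H_i^3/2$. This holds because $n$ lies in a copy of an $i$-run, at distance at least $H_i^3$ from its ends.
\item $\sum_c|\xi'_{i,c}(m)|\le2e^{3|m|/2}$ for all $i$ and all $|m|>H_j^3$.
\end{enumerate}
To check (iii), we may assume by (i) that $|m|>40H_j^3$. If $m$ belongs to a copy of $z_l$ with $l>j$, then also $|m|\ge40H_l^3$, since $n$ lies in an $l$-run. In all cases, the size of $x'$ at time $m$ is at most $2e^{|m|/10}$.

Let $r\ge\max(2H_j^3,H_i^3/2)$. By (iii), the terms of $P_i(x')^2$ with $|m|\ge r$ add up to at most $Ce^{-r}+Ce^{3H_i^2-3r}\le Ce^{-r}$. Together with (i), this gives
\[
P_i(x'-\theta z_j)^2\le Ce^{-H_j^3}\qquad(i\le j).
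\]
By (i) and (iii), $\sum_me^{-4|m|}|\xi'(m)|^2\le Cj^2$. So (ii) gives
\[
P_i(x')^2\le C4^{-i}j^2+Ce^{-H_i^3/2}\qquad(i>j).
\]
Thus $x'\in X_2$, and hence $x\in X_2$. With \eqref{eq:trunc}, we obtain $\sup_{n\in A_j}\|R^nx-y\|\to0$ as $j\to\infty$ with $y_j=y$.
\end{proof}

Set $T=S_1\oplus S_2$. By a theorem of Bayart, Grivaux, Matheron and Menet \cite{BGMM}, the direct sum of an operator satisfying the Frequent Hypercyclicity Criterion and a frequently hypercyclic operator is frequently hypercyclic. Hence $T_t$ is frequently hypercyclic for all $|t|<1$.

\subsection{Convexity and gaps}

Let $V$ be a nonempty bounded open set of pairs $(x_1,x_2)$ with $|\phi(x_1)|>1$ and $|\phi(x_2)|>1$. Fix $x=(x_1,x_2)\ne0$ and put
\[
h(n)=\log\|T^nx\|,\qquad A=\{n\in\ZZ:\ T^nx\in\widehat V\}.
\]
The function $h$ is $6$-Lipschitz. For $m\in A$, both $x_1$ and $x_2$ satisfy
\begin{equation}\label{eq:cone}
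|\xi(m)|\ge e^{h(m)}/C .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $D$ be an interval of length at most $M$, $M\ge2$, which meets $A$. There is a smooth convex function $f$ on $\RR$ with $|f'|\le1$ and $|f-h|\le C\log M$ on $A\cap D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S1}(b) and \eqref{eq:cone}, each $m\in A\cap D$ has a slope $c(m)\in[-1,1]$ such that
\[
h(n)\ge h(m)+c(m)(n-m)-C\log M\qquad(n\in D\cap\ZZ).
\]
Take the maximum of the affine functions $r\mapsto h(m)+c(m)(r-m)$, and mollify it.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $\beta=1/384$. If $\ell$ is large enough, every interval $D$ of length $\ell$ contains an interval of length $\ell^\beta$ which misses $A$.
\end{lemma}

\begin{proof}
Choose $j$ with $H_{j+2}^6\le\ell<H_{j+3}^6=H_j^{384}$. If the conclusion fails, every subinterval of $D$ of length $H_j$ meets $A$. The function $f$ of Lemma \ref{lem:convex} then satisfies $|f-h|\le CH_j$ on $D\cap\ZZ$.

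On some subinterval of $D$ of length $\sqrt\ell$, $f'$ varies by at most $4/\sqrt\ell$. Choose $m\in A$ within $H_j$ of its centre and put $c_0=f'(m)$. Then
\begin{equation}\label{eq:affine}
h(n)\le h(m)+c_0(n-m)+CH_j\qquad(|n-m|\le\sqrt\ell/3).
\end{equation}
By \eqref{eq:sep}, there is $i\in\{j,j+1\}$ with $\operatorname{dist}(c_0,F_i)\ge H_{j+2}^{-2}/2$.

Let $K=\lfloor\sqrt\ell/(3H_i)\rfloor$. For $c\in F_i$, consider the component $\xi_{i,c}$ of $x_2$, and set
\[
\zeta(k)=e^{-h(m)-c_0kH_i}\xi_{i,c}(m+kH_i),\qquad q=e^{(c-c_0)H_i}.
\]
The definition of $P_i$ and \eqref{eq:affine} give, for $|k|\le K$,
\[
|\zeta(k)|\le2^ie^{CH_j},\qquad|\zeta(k+1)-q\zeta(k)|\le e^{CH_j+H_i-H_i^2}.
\]
Moreover, $K|\log q|\ge H_{j+2}/8$. We compare $\zeta(0)$ with $\zeta(K)$ if $q>1$, and with $\zeta(-K)$ if $q<1$. In both cases,
\[
|\zeta(0)|\le2^ie^{CH_j-H_{j+2}/8}+\ell\,e^{CH_j+H_i-H_i^2}\le e^{-H_j}
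\]
for large $j$. Summing over $c\in F_i$ yields $|\xi(m)|\le H_j^{32}e^{-H_j}e^{h(m)}$. This contradicts \eqref{eq:cone}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fhc}}

We say that $n$ \emph{serves} $t$ if $T_t^nx\in V$. In that case, $n\in A$ and $|h(n)+tn|\le C$. Fix a nontrivial compact interval $J_0$ and put $\gamma=\beta^2/8$.

\begin{lemma}\label{lem:step}
Let $N$ be large enough, and let $J\subset J_0$ be a compact interval with $|J|\ge N^{-\gamma}$. There are $N'\ge2N$ and a compact interval $J'\subset J$ with $|J'|\ge(N')^{-\gamma}$ such that no $n\in[N,N']$ serves a point of $J'$.
\end{lemma}

\begin{proof}
Put $N_i=N^{(2/\gamma)^i}$ for $i=1,2,3$, and $M=N_3$. We may assume that $A$ meets $[N,M]$. Let $f$ be given by Lemma \ref{lem:convex} for this interval, and put $g(r)=-f(r)/r$ for $r\in[N,M]$. Then
\begin{equation}\label{eq:serve}
n\in[N,M]\text{ serves }t\quad\Longrightarrow\quad|g(n)-t|\le C(\log N)/n .
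\end{equation}
The function $r^2g'(r)=f(r)-rf'(r)$ is nonincreasing. Also $rg'(r)=-g(r)-f'(r)$, so $|rg'(r)|\le C$ whenever $g(r)\in J_0$.

\emph{Two sweeps.} Let $\delta=N^{-2\gamma}$. Each set
\[
Z_k=\{r\in[2^k,2^{k+1}]\cap[N,M]:\ |r^2g'(r)|\le2^{k+1}\delta\}
\]
is an interval, and $|g(Z_k)|\le2\delta$. Only $O(\log N)$ of these sets are nonempty. Hence $J$ contains a compact interval $I$ of length $3\delta$ which avoids $g(N)$, $g(M)$ and all the $g(Z_k)$.

On $g^{-1}(I)$ we have $\delta\le|rg'(r)|\le C$, and $g'$ changes sign at most once on $[N,M]$. Thus $g^{-1}(I)$ consists of at most two intervals $D_1,D_2$, each mapped monotonically onto $I$. Denote their left endpoints by $d_1<d_2$, omitting those which do not exist. Then $D_p\subset[d_p,e^3d_p]$, so
\begin{equation}\label{eq:speed}
\delta/(Cd_p)\le|g'|\le C/d_p\qquad\text{on }D_p .
\end{equation}
Let $I_0$ be the middle third of $I$. By \eqref{eq:serve}, every $n\in[N,M]$ serving a point of $I_0$ lies in $D_1\cup D_2$.

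\emph{Each sweep leaves a hole.} Let $I'\subset I_0$ be an interval with $|I'|\ge\ell/d_p$, where $\ell\ge N^{\beta/2}$. By \eqref{eq:speed}, its preimage in $D_p$ has length at least $\ell/C$. By Lemma \ref{lem:gaps}, this preimage contains an interval of length $\ell^\beta/C$ which misses $A$. Let $I''$ be the closed middle third of the image of that interval. Then
\[
|I''|\ge\delta\ell^\beta/(Cd_p),
\]
and $I''$ is at distance at least $|I''|$ from $g(A\cap D_p)$. Since $\delta\ell^\beta\ge N^{\beta^2/4}$, \eqref{eq:serve} shows that no $n\in D_p$ serves a point of $I''$.

We apply this first to $I_0$, with $p=1$ and $\ell=\delta N$. We get $I_1\subset I_0$ with $|I_1|\ge N^{\beta/2}/d_1$. We then apply it to $I_1$, with $p=2$ and $\ell=N^{\beta/2}$. We get $I_2\subset I_1$ with $|I_2|\ge1/d_2$.

\emph{The choice of $N'$.} The three intervals $(N_i^\gamma,N_i]$ are disjoint, so one of them contains neither $d_1$ nor $d_2$. Let $N'$ be its right endpoint. Let $p\in\{0,1,2\}$ be the number of the $d$'s which are at most $N'$, and put $J'=I_p$. No $n\in[N,N']$ serves a point of $J'$. If $p=0$, then $|J'|=\delta\ge(N')^{-\gamma}$. Otherwise, $|J'|\ge1/d_p\ge(N')^{-\gamma}$.
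\end{proof}

Start from $J_0$ and a large $N$, and iterate Lemma \ref{lem:step}. The nested compact intervals obtained in this way have a common point $t$, which is served by no $n\ge N$. A dense orbit visits $V$ infinitely often, so $t\notin\Lambda(x)$. Since $J_0$ was arbitrary, $\Lambda(x)$ has empty interior. \qed

\end{document}
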